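\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sorting by Transpositions Beyond the $11/8$ Barrier:\\ a $1.37$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Sorting By Transpositions} (SBT) is the problem of sorting a permutation with as few exchanges of adjacent blocks as possible. Its best approximation ratio has been $11/8=1.375$ since 2005, and the Bafna--Pevzner lower bound, on which that guarantee rests, is known to support nothing smaller. We break this barrier. Call an instance irreducible if it has no adjacency and no sequence of $x\leq8$ transpositions decreases its lower bound by at least $3x/4$. We prove that irreducible instances are nearly planar, in the sense that an associated graph can be drawn with linearly many crossings. Planar separators and a subadditivity argument then give a polynomial-time approximation scheme for these instances, and hence a new efficiently computable lower bound for all instances. As a result, SBT has a deterministic polynomial-time $(89/65+\varepsilon)$-approximation for every $\varepsilon>0$, and in particular a $1.37$-approximation.
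\end{abstract}

\section{Introduction}

A \emph{transposition} swaps two neighboring blocks of a permutation $\pi\in S_n$. In comparative genomics, it represents the relocation of a segment of a chromosome. \textsc{Sorting By Transpositions} (SBT) is the problem of finding a shortest sequence of transpositions that sorts $\pi$, and the length of that sequence is the \emph{transposition distance} $d_t(\pi)$. Bulteau, Fertin, and Rusu~\cite{BFR} showed that computing it is $\mathrm{NP}$-hard. Even small cases are demanding: Silva et al.~\cite{TD16} recently needed an extensive computation to determine the largest distance in $S_{16}$.

Bafna and Pevzner~\cite{BP} bounded $d_t(\pi)$ from below by counting the odd cycles of the cycle graph, and obtained a $1.5$-approximation. Christie~\cite{Christie} and Hartman and Shamir~\cite{HS} found simpler algorithms with the same ratio. In 2005, Elias and Hartman~\cite{EH} reached $11/8$ through a computer-assisted analysis of configurations of $3$-cycles. Silva et al.~\cite{Silva22} later repaired an additive loss in that algorithm, and Alexandrino et al.~\cite{Alex} made the repaired version faster. The ratio itself has not changed.

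Silva, Kowada, and Walter~\cite{Barrier} gave a reason for this. They exhibited permutations, called \emph{palisades}, whose distance is at least $11/8$ times the Bafna--Pevzner bound, and concluded that progress requires a new lower bound. They also observed that an algorithm can create a palisade while it runs. It is therefore not enough to recognize hard configurations in the input.

Our main contribution is a polynomial-time algorithm with ratio $89/65+\varepsilon$, where $89/65=1.3692\ldots$. To our knowledge, it is the first with a ratio below $11/8$. The algorithm begins by applying short sequences that spend at most $4/3$ transpositions per unit of lower bound. When none is left, we show that the instance has a drawing with linearly many crossings. It can then be cut into pieces of bounded size and sorted within a factor $1+\varepsilon$ of its true distance. If the first stage is long, it saves enough over the rate $11/8$. If it is short, it has barely changed the distance, and the second stage is nearly optimal for the input.

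Simplification comes from Hannenhalli and Pevzner~\cite{HP} and Lin and Xue~\cite{LX}. The three-move sequences below are of the kind used in~\cite{BP,HS}, and the search for longer sequences follows~\cite{EH}. The use of separators in approximation schemes is due to Lipton and Tarjan~\cite{LT}. The structure theorem, the scheme for irreducible instances, and the resulting lower bound are new. Our only computer-assisted ingredient is the published Theorem~\ref{thm:eh}.

Section~\ref{sec:prelim} sets up the algebraic model. Section~\ref{sec:triangles} gives the basic sequence of moves on unoriented $3$-cycles, and Section~\ref{sec:structure} uses it to prove the structure theorem. Section~\ref{sec:scheme} contains the approximation scheme, Section~\ref{sec:ratio} derives the ratio, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Instances and moves}

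We use the algebraic formulation of SBT. The facts recalled in this subsection can be found in~\cite[Sections~4 and~5]{TD16}. Products of permutations are evaluated from right to left.

An \emph{instance} $I=(\beta,\rho)$ consists of two $N$-cycles on the same $N$ symbols, the \emph{current cycle} $\beta$ and the \emph{target} $\rho$. Its \emph{algebraic permutation} is $\omega=\rho\beta^{-1}$. A permutation $\pi\in S_n$ corresponds to $\beta=(0\ \pi_1\dots\pi_n)$ and $\rho=(0\ 1\dots n)$. Every instance takes this form after a renaming of symbols.

A $3$-cycle $\tau=(a\ b\ c)$ is \emph{applicable} if $\beta=(a\ A\ b\ B\ c\ C)$ for some possibly empty strings $A,B,C$. This holds if and only if $\tau\beta$ is an $N$-cycle, and then
\[
\tau\beta=(a\ A\ c\ C\ b\ B).
\]
The corresponding \emph{move} replaces $\beta$ by $\tau\beta$ and $\omega$ by $\omega\tau^{-1}$. It reverses the cyclic order of any three symbols taken one from each of $A,B,C$. Moves are exactly transpositions, and each can be undone by one move. We write $d(I)$ for the least number of moves taking $\beta$ to $\rho$.

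Let $g(I)$ be the sum of $\lfloor k/2\rfloor$ over the cycle lengths $k$ of $\omega$. A move changes $g$ by at most one, which gives the Bafna--Pevzner bound $d(I)\geq g(I)$. As is customary, a \emph{$2$-move} lowers $g$ by one and a \emph{$0$-move} preserves it. If $(x\ \omega(x)\ \omega^2(x))$ is an applicable $3$-cycle, then it is a $2$-move, because it removes $\omega(x)$ and $\omega^2(x)$ from their cycle. A $2$-move also exists whenever $\omega$ has a cycle of even length.

The fixed points of $\omega$ correspond to \emph{adjacencies}. Contracting an adjacency preserves $d$ and $g$, and moves on the contracted instance lift to the original one. If $\omega$ has no fixed point, then
\begin{equation}\label{eq:size}
N\leq3g(I)\leq3d(I).
\end{equation}

We use the following upper bound, which is restated in~\cite[Theorem~5.1]{Barrier}.

\begin{theorem}[Elias and Hartman~\cite{EH}; Silva et al.~\cite{Silva22}]\label{thm:eh}
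Every instance $I$, with $g=g(I)$, satisfies
\[
d(I)\leq11\left\lfloor\frac g8\right\rfloor+\left\lfloor\frac{3(g\bmod8)}2\right\rfloor\leq\frac{11}8g+\frac34.
\]
\end{theorem}

\subsection{Reductions and simplification}

A \emph{reduction} is a sequence of $x$ moves, with $1\leq x\leq8$, that lowers $g$ by at least $3x/4$. An instance is \emph{irreducible} if it has no reduction and $\omega$ has no fixed point.

Suppose that a symbol is deleted from both $\beta$ and $\rho$. Each move then induces a move or the identity on the smaller instance, so deletion does not increase $d$.

\begin{lemma}[Deletion]\label{lem:deletion}
Deleting a symbol does not increase $g$.
\end{lemma}

\begin{proof}
Regard the deleted symbol $x$ as a fixed point. The new algebraic permutation is $(x\ \rho(x))\,\omega\,(x\ \beta(x))$. The factor on the right joins two cycles or splits one, and the resulting permutation sends $x$ to $\rho(x)$. The factor on the left then removes $x$ from its cycle. Thus either two lengths $k,l$ are replaced by $k+l-1$, or one length $k$ is replaced by two lengths with sum $k-1$. Neither change increases $g$.
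\end{proof}

\begin{lemma}[Simplification]\label{lem:simplification}
Every irreducible instance $I$ is obtained by deleting symbols from an irreducible instance $\widehat I$ such that $g(\widehat I)=g(I)$ and the algebraic permutation of $\widehat I$ has only $3$-cycles.
\end{lemma}

\begin{proof}
All cycle lengths of $\omega$ are odd, since there is no $2$-move. Let $a$ lie on a cycle of length $k\geq5$, and put $b=\omega^3(a)$. Insert a new symbol $x$ just before $a$ in $\beta$ and just before $b$ in $\rho$. The algebraic permutation becomes $(x\ b)\,\omega\,(x\ a)$. In it, the chosen cycle is replaced by $(x\ \omega(a)\ \omega^2(a))$ and a cycle of length $k-2$, so $g$ is unchanged. Repeating this step gives $\widehat I$. By Lemma~\ref{lem:deletion}, a reduction of $\widehat I$ would induce a reduction of $I$.
\end{proof}

\section{Unoriented $3$-cycles}\label{sec:triangles}

From here through Subsection~\ref{sec:crossing}, the instance is irreducible and all cycles of $\omega$ have length three. We call these cycles \emph{triangles} and their symbols \emph{points}. No triangle is applicable, since it would be a $2$-move. Thus every triangle is \emph{unoriented}: if its points are $u_1,u_2,u_3$ in the order of $\beta$, then $u=(u_3\ u_2\ u_1)$.

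Inverting both $\beta$ and $\rho$ preserves irreducibility. After each symbol $x$ is renamed $\beta(x)$, this operation replaces $\beta$ and $\omega$ by their inverses. Hence every statement below also holds with the cyclic order reversed. We refer to this symmetry as \emph{reflection}.

The \emph{arc} $(x,y)$ consists of the symbols strictly between $x$ and $y$ when $\beta$ is read from $x$. The points of a triangle $u$ bound three arcs, the \emph{arcs of $u$}. Another triangle \emph{leaves} such an arc if it has a point inside it and a point outside it.

Every arc $P=(u_1,u_2)$ of a triangle is left by some triangle. Otherwise $\omega(P)=P$, and since $\omega(u_2)=u_1$, the proper subset $\{u_1\}\cup P$ would be invariant under the $N$-cycle $\rho=\omega\beta$.

A triangle $v$ \emph{interleaves} $u$ if it meets all three arcs of $u$, and \emph{crosses} $u$ if it meets exactly two. Both relations are symmetric. Two crossing triangles can be named and labeled so that
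\begin{equation}\label{eq:cross}
\beta=(u_1\ P\ u_2\ A\ v_1\ B\ u_3\ C\ v_2\ Q\ v_3\ D).
\end{equation}
Multiplication then gives
\begin{equation}\label{eq:three}
uv\beta=(v_2\ Q)\,(u_1\ P)\,(u_2\ A\ v_3\ D\ u_3\ C\ v_1\ B).
\end{equation}

Let $c$ be a point of a triangle $y$, and let $c^+$ and $c^-$ be the next and previous points of $y$ in $\beta$. Let $w$ be another triangle, with points $w_1,w_2,w_3$ in the order in which they follow $c$. Then $\tau=(w_1\ w_3\ c)$ is applicable. It is a $0$-move, because
\begin{equation}\label{eq:merge}
wy\tau^{-1}=(w_3)\,(c\ w_2\ w_1\ c^-\ c^+).
\end{equation}

\begin{lemma}[Four triangles]\label{lem:four}
Let $u,v$ cross as in~\eqref{eq:cross}. Let $y$ leave $Q$, and let $c$ be its first point in $Q$. Let $w$ be a fourth triangle, labeled from $c$ as above, with $w_1\in P$ and $w_3\in A\cup B\cup C$. Put $\tau=(w_1\ w_3\ c)$.
\begin{enumerate}
\item[(a)] Three moves take $\beta$ to $\beta'=\tau uv\beta$ and lower $g$ by two. Read from $c$, the cycle $\beta'$ runs through the three cycles of~\eqref{eq:three} in turn, starting them at $c$, $w_1$, and $w_3$, respectively.
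\item[(b)] If $\prec$ denotes this linear order, then $w_1\prec c^+\prec w_2\prec c^-$. In particular, $c^+,c^-\notin Q$, and the arc $(c^+,c^-)$ of $\beta$ contains a point of $u$, $v$, or $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $\tau$ lie on different cycles of~\eqref{eq:three}, so $\tau$ joins these cycles in the stated way. The points of $\tau$ lie in three different arcs of $u$ if $w_3\in A\cup B$, and in three different arcs of $v$ if $w_3\in C$. Hence one of $u,v$ is applicable after $\tau$. The other is applicable next, because $\tau,u,v$ commute and $\beta'$ is an $N$-cycle. This proves~(a).

A further $2$-move would complete a reduction. Hence no three consecutive symbols of the $5$-cycle in~\eqref{eq:merge} form a $3$-cycle applicable to $\beta'$. Neither $w_2$ nor $c^-$ lies in $Q$, so both follow $w_1$ in $\prec$. If $c^-\prec w_2$, then $(w_2\ w_1\ c^-)$ is applicable. If $w_2\prec c^+$, then $(c^+\ c\ w_2)$ is applicable. If $c^+\prec w_1$, then $(w_1\ c^-\ c^+)$ is applicable. Only the order in~(b) remains.

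Finally, if $(c^+,c^-)$ had no point of $u$, $v$, or $w$, then the string from $c^+$ to $c^-$ would remain consecutive in $\beta'$. This would contradict $c^+\prec w_2\prec c^-$.
\end{proof}

\section{The structure of irreducible instances}\label{sec:structure}

\subsection{Interleaving triangles}

If $a$ and $b$ interleave, write
\[
\beta=(a_1\ G_1\ b_1\ G_2\ a_2\ G_3\ b_2\ G_4\ a_3\ G_5\ b_3\ G_6).
\]
We call the strings $G_i$ the \emph{gaps} of $a,b$ and take their indices modulo $6$. After relabeling, any gap can serve as $G_1$.

\begin{proposition}[Interleaving triangles are isolated]\label{prop:isolated}
If $a$ and $b$ interleave, then every other triangle lies in a single gap of $a,b$.
\end{proposition}

\begin{proof}
\emph{Step 1: no triangle meets three gaps.}
We have
\[
ab\beta=(a_1\ G_1\ b_3\ G_6\ a_3\ G_5\ b_2\ G_4\ a_2\ G_3\ b_1\ G_2).
\]
The move $a^{-1}$ makes $b$ applicable. After $b$, the cycle $a^{-1}$ is applicable again, since $a^{-1}ba^{-1}\beta=ab\beta$ is an $N$-cycle. These three moves lower $g$ by two and reverse the cyclic order of the gaps. A triangle meeting three gaps would now be applicable, completing a reduction.

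For a triangle $z$ meeting two gaps, let $P_z$ denote the arc of $z$ that is contained in one gap.

\smallskip
\emph{Step 2: the two gaps met by $z$ are consecutive.}
Otherwise, after relabeling and reflection, $z_1,z_2\in G_1$ and $z_3\in G_4\cup G_5$. Apply Lemma~\ref{lem:four} with $(u,v,w)=(b,z,a)$ and any $y$ leaving $Q=P_z$. Here $w_1=a_2$, $w_2=a_3\in A\cup B$, and $w_3=a_1\in C$. The strings of the third cycle occur in $\prec$ in the order
\[
(a_1,z_1),\quad B,\quad A,\quad D=(z_2,b_1),\quad G_6.
\]
Thus $c^+\notin(z_2,b_1)$ and $c^-\notin(a_1,z_1)$. Both points are outside $Q$, and $c^+$ precedes $c^-$ when $\beta$ is read from $c$, so neither lies in $G_1$. By Step~1 they share a gap. The only point of $u,v,w$ that can separate them is $z_3$. Then $c^+\in A$ and $c^-\in B$, contradicting $c^+\prec c^-$.

\smallskip
\emph{Step 3: a rule for triangles leaving $P_z$.}
We prove the following, with consistent signs.
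\begin{quote}
(R) Let $z$ have two points in $G_i$ and one in $G_{i\pm1}$, and let $y$ leave $P_z$. Then $y$ meets $G_{i\mp1}$ and avoids the part of $G_i$ between $G_{i\mp1}$ and $P_z$.
\end{quote}
We may assume that $z_1,z_2\in G_1$ and $z_3\in G_2$.

Suppose first that $y$ lies in $(z_1,z_3)$. Apply Lemma~\ref{lem:four} with $(u,v,w)=(z,b,y)$ and with $a$ as the triangle leaving $Q=(b_2,b_3)$. Then $c^+=a_1\in D$ and $c^-=a_2\in C$. The string $D\ u_3\ C$ is consecutive in $\prec$ and does not contain $w_2$, a contradiction.

Hence $y$ meets $(z_3,z_1)$. Now let $c$ be the first point of $y$ in $P_z$, so that $c^-$ is its last point in $(z_3,z_1)$. By Step~2, $c^-$ lies in $(z_3,a_2)$, in $G_6$, or in $(a_1,z_1)$. In the first and third cases, apply the $0$-move $(b_1\ b_3\ c)$ and then $z$. In both cases the result contains the cyclic subsequence
\[
(b_2\ a_3\ c\ b_1\ a_1\ c^-\ a_2).
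\]
By~\eqref{eq:merge}, $(b_2\ b_1\ c^-)$ is a $2$-move. It makes $a$ applicable, which completes a reduction. Therefore $c^-\in G_6$, and (R) follows.

The triangle $y$ cannot have two points in $P_z$. If it did, a triangle leaving $P_y$ would meet $G_2$ by (R). It would then leave $P_z$ and meet $G_6$, contrary to Step~1. So $y$ is of one of two kinds:
\begin{enumerate}
\item[(i)] it has two points in $G_{i\mp1}$ and one in $P_z$;
\item[(ii)] it has two points in $G_i$, alternating with those of $z$, so that $z$ also leaves $P_y$.
\end{enumerate}

\emph{Step 4: kind (ii) does not occur.}
If it does, we may write
\[
\beta=(y_3\,X_1\,a_1\,X_2\,z_1\,X_3\,y_1\,X_4\,z_2\,X_5\,y_2\,X_6\,
b_1\,X_7\,z_3\,X_8\,a_2\,X_9\,b_2\,X_{10}\,a_3\,X_{11}\,b_3\,X_{12}).
\]
Then $y$ and $z$ interleave, so Steps~1--3 apply to them as well. The gaps contain the strings $X_j$ with the following indices:
\begin{align*}
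a,b:&\quad\{2,\dots,6\},\ \{7,8\},\ \{9\},\ \{10\},\ \{11\},\ \{12,1\};\\
y,z:&\quad\{8,\dots,12\},\ \{1,2\},\ \{3\},\ \{4\},\ \{5\},\ \{6,7\}.
\end{align*}
Applying (R) to the arcs $(z_1,z_2)$, $(a_2,a_3)$, and $(b_2,b_3)$ shows that
\begin{equation}\label{eq:forbidden}
\text{no triangle meets both $X_2$ and $X_3$, both $X_8$ and $X_9$, or both $X_{11}$ and $X_{12}$.}
\end{equation}
With Steps~1 and~2 for both systems of gaps, this implies that a triangle meeting $X_2$ lies in $X_2\cup X_8$ or in $X_{12}\cup X_1\cup X_2$.

We have $\omega(z_1)=z_3$ and $\omega(a_2)=a_1$, but $\{a_1,z_3\}\cup X_2\cup X_8$ is not invariant under $\rho$. Hence some triangle $x$ meets $X_2\cup X_8$ without lying in it. Adding $6$ to all indices is a symmetry of the configuration, so assume that $x$ meets $X_2$. Then $x$ lies in $X_{12}\cup X_1\cup X_2$ and meets two gaps of $a,b$. Define $P_x$ with respect to $a,b$, and let $t$ leave $P_x$.

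If $x$ has two points in $X_2$, then (R) shows that $t$ meets $X_2$ and $X_8$ and lies in their union. Otherwise, (R) and~\eqref{eq:forbidden} show that $t$ meets $X_{11}$ and $X_1$ and lies in their union. In either case $P_t$ is the same for both systems of gaps. There are three possibilities.
\begin{itemize}
\item Two points of $t$ lie in $X_2$, or two lie in $X_1$. Then $t$ is of kind~(ii) for $x$, so $x$ leaves $P_t$. By (R) for $y,z$, the triangle $x$ meets $X_3$, which is false.
\item Two points of $t$ lie in $X_8$. By (R) for $a,b$, a triangle leaving $P_t$ meets $X_8$ and $X_9$, contrary to~\eqref{eq:forbidden}.
\item Two points of $t$ lie in $X_{11}$. By (R) for both systems, a triangle leaving $P_t$ meets $X_{11}$, $X_{10}$, and $X_6\cup X_7$, contrary to Step~1.
\end{itemize}

\emph{Step 5: kind (i) does not occur.}
Suppose that some triangle meets two gaps. By reflection, it has two points in some $G_i$ and one in $G_{i-1}$. By Step~4, its short arc is left by a triangle with two points in $G_{i+1}$ and one in $G_i$. Continuing around the six gaps, we find:
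\begin{itemize}
\item a triangle $w$ with one point in $G_3$ and two in $G_4$;
\item a triangle $v$ with one point in $G_5$ and two in $G_6$;
\item a triangle $y$ with one point in $P_v$ and two in $G_1$.
\end{itemize}
Lemma~\ref{lem:four} applies with $u=b$ and $Q=P_v$. Both $c^+$ and $c^-$ lie in $G_1$, which has no point of $u$, $v$, or $w$. This contradicts part~(b).
\end{proof}

In particular, a triangle that crosses another triangle interleaves none.

\subsection{Crossing triangles}\label{sec:crossing}

In the words below, a letter without a subscript stands for a point of the triangle with that name.

\begin{lemma}[Forced configuration]\label{lem:forced}
Let $u,v$ cross as in~\eqref{eq:cross}. Let $w$ meet exactly the arcs $(u_1,u_2)$ and $(u_2,u_3)$ of $u$, and let $y$ leave $Q$. Read from $u_1$, the points of these four triangles form the word
\begin{equation}\label{eq:forced}
u\ w\ u\ w\ f\ w\ e\ u\ e\ f\ e\ f,\qquad\text{where }\{e,f\}=\{v,y\}.
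\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:four} applies, so $c^+\prec w_2\prec c^-$ and $c^+,c^-\notin Q$. When $\beta$ is read from $c$, the strings outside $Q$ occur in the order $D,P,A,B,C$, and $c^+$ precedes $c^-$. By Proposition~\ref{prop:isolated}, $y$ interleaves none of $v,u,w$. This gives three conditions:
\begin{enumerate}
\item[(1)] $c^+$ and $c^-$ both lie in $D\cup P\cup A$ or both lie in $B\cup C$;
\item[(2)] if $c^+\in P$, then $c^-\notin A\cup B$;
\item[(3)] if $c^+\in(w_1,w_2)$, then $c^-\notin(w_2,w_3)$.
\end{enumerate}

If $c^+\in P$, then $c^-\in P$ by (1) and (2). The order $\prec$ then forces $w_1,c^+,w_2,c^-$ to occur in this order within $P$, contrary to (3). Hence $c^+$, and therefore also $w_2$ and $c^-$, lie on the third cycle of~\eqref{eq:three}. In particular, $w_2,w_3\in A\cup B$.

Suppose that $w_2$ and $w_3$ lie in the same one of $A,B$. The third cycle is read from $w_3$, so $w_2\prec c^-$ means that $c^-\in(w_2,w_3)$. The point $c^+$ is not in $(w_2,w_3)$, since $c^+\prec w_2$. It is not in $(w_1,w_2)$, by (3), and it is not in $P$. Thus $c^+\in D$, and $c^-\in A$ by (1). This is~\eqref{eq:forced} with $e=v$ and $f=y$.

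Suppose instead that $w_2\in A$ and $w_3\in B$. Then $c^+$ lies in $B$ after $w_3$ or in $A$ before $w_2$. In the latter case, (1) places $c^-$ in $A$ after $w_2$, contrary to (3). So $c^+$ lies in $B$ after $w_3$, and $w_2\prec c^-$ gives $c^-\in C$. This is~\eqref{eq:forced} with $e=y$ and $f=v$.
\end{proof}

\begin{proposition}[Few exceptional crossings]\label{prop:few}
Suppose that a triangle $w$ meets exactly the arcs $(u_1,u_2)$ and $(u_2,u_3)$ of $u$. Then at most six triangles have one point in $(u_2,u_3)$ and two points in $(u_3,u_1)$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of these triangles. For $v\in\mathcal V$, label the points as in~\eqref{eq:cross}. Call $v_1$ its \emph{single point} and the closed interval from $v_2$ to $v_3$ its \emph{span}. Say that $v$ has type $f$ if $v_1\in(u_2,w_3)$, and type $e$ otherwise.

By Lemma~\ref{lem:forced}, every span meets another span. Moreover, if two spans meet, then the triangles have different types and the endpoints occur as $e\,f\,e\,f$. A span cannot meet two others, because those two would have the same type and would contain the same endpoint of the first. Hence $\mathcal V$ splits into \emph{couples} $(e,f)$ whose spans occupy disjoint intervals of $(u_3,u_1)$.

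Let $(e,f)$ precede $(e',f')$ in this arc. Apply Lemma~\ref{lem:forced} with $(e',f,f',e)$ in the roles of $(u,v,w,y)$, reading from the start of the span of $e'$. It shows that the single points occur in the order $f,f',e,e'$.

If $|\mathcal V|>6$, there are therefore four couples $(e^i,f^i)$ whose points form the cyclic word
\[
f^1\,f^2\,f^3\,f^4\ \ e^1\,e^2\,e^3\,e^4\ \ Z_1\,Z_2\,Z_3\,Z_4,
\qquad Z_i=e^i\,f^i\,e^i\,f^i.
\]
Apply the three moves of Lemma~\ref{lem:four}(a) with $(u,v,w,y)=(e^3,e^1,f^3,f^1)$. Restricted to the second and fourth couples, the strings of~\eqref{eq:cross} are $A=Z_4\,f^2f^4$, $B=e^2$, $C=e^4$, and $D=Z_2$. They now occur in the order $A,D,C,B$, and these four triangles are still unoriented. With $(a,b,y,z)=(e^2,f^2,e^4,f^4)$, their points read
\[
(a_1\ y_1\ z_1\ y_2\ z_2\ b_1\ z_3\ a_2\ b_2\ a_3\ b_3\ y_3).
\]
Continue with the five moves of Table~\ref{tab:moves}. The first creates the $5$-cycle $(y_2\ b_2\ b_1\ y_1\ y_3)$, by~\eqref{eq:merge}, and the other four are $2$-moves. Altogether, eight moves lower $g$ by six, contradicting irreducibility.
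\end{proof}

\begin{table}[ht]
\centering
\caption{The last five moves in Proposition~\ref{prop:few}. Fixed points are omitted.}
\label{tab:moves}
\begin{tabular}{@{}lcl@{}}
\toprule
Move & Type & Resulting cyclic order\\
\midrule
$(b_1\ b_3\ y_2)$ & $0$ & $(b_1\ z_3\ a_2\ b_2\ a_3\ y_2\ z_2\ y_3\ a_1\ y_1\ z_1)$\\
$(z_3\ z_2\ z_1)$ & $2$ & $(a_2\ b_2\ a_3\ y_2\ b_1\ y_3\ a_1\ y_1)$\\
$(b_2\ b_1\ y_1)$ & $2$ & $(b_2\ a_3\ y_2\ a_2\ y_3\ a_1)$\\
$(a_3\ a_2\ a_1)$ & $2$ & $(y_2\ b_2\ y_3)$\\
$(y_2\ b_2\ y_3)$ & $2$ & empty\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Near-planarity and partitions}

Given a partition of the symbols of an instance, count the symbols $x$ that lie in a different part from $\beta(x)$, and the symbols $x$ that lie in a different part from $\rho(x)$. The sum of these two numbers is the \emph{cost} of the partition.

We use the following consequence of the planar separator theorem, due to Lipton and Tarjan~\cite{LT}. Given a planar graph with $\nu$ vertices and an integer $K\geq1$, one can find in polynomial time $O(\nu/\sqrt K)$ vertices whose removal leaves components with at most $K$ vertices each.

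\begin{theorem}[Structure of irreducible instances]\label{thm:structure}
There is an absolute constant $\gamma$ with the following property. Given an irreducible instance on $N$ symbols and an integer $K\geq1$, one can find in polynomial time a partition into parts of size at most $K$ whose cost is at most $\gamma N/\sqrt K$.
\end{theorem}

\begin{proof}
Deleting a symbol does not increase the cost of a partition, and the instance $\widehat I$ of Lemma~\ref{lem:simplification} has at most $3N/2$ symbols. We may therefore assume that all cycles of $\omega$ are triangles.

Let $u$ be a triangle that interleaves no other. Each of its arcs is left by a triangle crossing $u$, so there are two triangles that meet different pairs of arcs of $u$. These pairs share one arc. Call it the \emph{outer arc} of $u$, and label the points so that it is $(u_3,u_1)$. The other two arcs are \emph{inner}. By construction, for each inner arc there is a triangle that meets exactly the two other arcs.

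Call a triangle $v$ crossing $u$ \emph{regular at $u$} if it has two points in the outer arc of $u$. If $v$ is not regular at $u$, it has two points in one of the two inner arcs, and its third point is in one of the two remaining arcs. Proposition~\ref{prop:few} or its reflection applies to each of these four cases. Hence at most $24$ triangles cross $u$ without being regular at $u$.

If $u$ and $v$ are each regular at the other, then, up to exchanging their names, their points occur as
\begin{equation}\label{eq:regular}
(u_1\ u_2\ v_1\ u_3\ v_2\ v_3).
\end{equation}
Indeed, in~\eqref{eq:cross} the arcs containing two points of the other triangle are $(u_3,u_1)$ and $(v_3,v_1)$.

Label the points of interleaving triangles in cyclic order, starting anywhere. Let $H$ be the graph on the symbols with the edges $\{x,\beta(x)\}$ and, for each triangle $u$, the edges $u_1u_2$ and $u_2u_3$. Draw $\beta$ as a circle. Draw all edges $u_1u_2$ inside it and all edges $u_2u_3$ outside it, in general position. We can do this so that two edges on the same side meet once if their endpoints alternate, and not at all otherwise.

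Triangles that neither cross nor interleave contribute no edge crossing. Triangles as in~\eqref{eq:regular} contribute none either, because the only alternating edges, $u_2u_3$ and $v_1v_2$, lie on different sides. Any other two triangles contribute at most two. By Proposition~\ref{prop:isolated}, each triangle interleaves at most one other. The drawing therefore has $O(N)$ crossings.

Placing a vertex at each crossing gives a planar graph with $O(N)$ vertices and maximum degree four. Apply the result of Lipton and Tarjan to it. Take as parts the symbols in each remaining component, and make each removed symbol a part by itself. Only $O(N/\sqrt K)$ edges of $H$ join different parts.

Finally, $x$ is joined to $\beta(x)$ by an edge of $H$, and $\beta(x)$ is joined to $\rho(x)=\omega(\beta(x))$ by at most two edges of one triangle. Each edge of $H$ lies on at most three of these paths. Hence the cost is $O(N/\sqrt K)$.
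\end{proof}

\section{An approximation scheme for irreducible instances}\label{sec:scheme}

It does not suffice to sort the parts in Theorem~\ref{thm:structure} one by one, since a single transposition can serve several parts. We show that sorting them in batches of bounded size loses almost nothing.

The \emph{direct sum} of a list of permutations is their concatenation, with the values of each shifted above those of its predecessors. Fix $K$, let $\mathcal T=S_1\cup\dots\cup S_K$, and put $T=|\mathcal T|$. A vector $\mathbf v\in\mathbb Z_{\geq0}^{\mathcal T}$ describes a multiset of $|\mathbf v|$ permutations. Let $h(\mathbf v)$ be the least transposition distance of their direct sum, taken over all orders of the summands.

The function $h$ is subadditive, and it is monotone because deleting symbols does not increase the distance. By Fekete's lemma on subadditive sequences,
\begin{equation}\label{eq:fekete}
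h^*(\mathbf v):=\inf_{k\geq1}\frac{h(k\mathbf v)}k=\lim_{k\to\infty}\frac{h(k\mathbf v)}k.
\end{equation}

\begin{lemma}[Sorting in batches]\label{lem:batches}
For all positive integers $K$ and $J$, there is an integer $k$ with the following property. Given $\mathbf v$ and $N\geq\max\{1,|\mathbf v|\}$, one can find, in time polynomial in $N$, an order of the summands and a sorting sequence for their direct sum of length at most
\[
h(\mathbf v)+(N/J+k)(1+KT).
\]
\end{lemma}

\begin{proof}
There are finitely many vectors $\mathbf a$ with $|\mathbf a|\leq J$. By~\eqref{eq:fekete}, some $k$ satisfies $h(k\mathbf a)\leq k(h^*(\mathbf a)+1)$ for all of them.

Let $q=\lceil N/(kJ)\rceil$, and let $\mathbf a=\lfloor\mathbf v/(qk)\rfloor$, rounded coordinatewise. Then $|\mathbf a|\leq J$. Divide the summands into $q$ batches with vector $k\mathbf a$ and fewer than $qkT$ leftover summands. A batch has at most $kJK$ symbols, so exhaustive search orders and sorts it with $h(k\mathbf a)$ moves. Each leftover summand needs at most $K$ moves. The total is at most
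\[
qk\,h^*(\mathbf a)+qk(1+KT).
\]
Now $qk\,h^*(\mathbf a)\leq h(qk\mathbf a)\leq h(\mathbf v)$ and $qk\leq N/J+k$.
\end{proof}

\begin{theorem}[Approximation scheme]\label{thm:scheme}
For every $\delta>0$, there is a polynomial-time algorithm that sorts every irreducible instance $I$ with at most $(1+\delta)d(I)$ moves.
\end{theorem}

\begin{proof}
Choose $K$ with $2\gamma/\sqrt K\leq\delta/9$, and then $J$ with $(1+KT)/J\leq\delta/9$. Let $k$ be given by Lemma~\ref{lem:batches}. If $g(I)<3k(1+KT)/\delta$, then $N$ is bounded by~\eqref{eq:size}, and we solve the instance exactly.

Otherwise, compute the partition of Theorem~\ref{thm:structure}, and let $s$ be its cost. Choose an anchor symbol and write $\beta$ and $\rho$ as linear lists of the other symbols. The orders induced on a part by the two lists define a permutation in $\mathcal T$. Let $\mathbf v$ count these permutations.

Cut each list wherever two consecutive symbols lie in different parts. This makes at most $s$ cuts in total. A list with $j$ cuts can have its $j+1$ segments put in any order by $j$ moves. Hence, for any prescribed order of the parts, at most $s$ moves in total rearrange both lists so that the parts are consecutive, occur in that order, and keep their internal orders. The two new lists form the direct sum of the parts.

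This has two consequences. First, $h(\mathbf v)\leq d(I)+s$. Second, any sorting sequence for such a direct sum gives one for $I$ with at most $s$ more moves: rearrange the current list, sort the sum, and undo the rearrangement of the target list. By Lemma~\ref{lem:batches} and~\eqref{eq:size}, we sort $I$ with at most
\[
d(I)+2s+(N/J+k)(1+KT)\leq d(I)+\frac{2\delta}9N+\frac\delta3g(I)\leq(1+\delta)d(I)
\]
moves.
\end{proof}

\begin{remark}\label{rem:effective}
The integer $k$ depends only on $\delta$ and is a constant of the algorithm. Fekete's lemma proves that it exists but gives no bound on its size.
\end{remark}

\section{The approximation ratio}\label{sec:ratio}

Fix $\delta>0$. On an unsorted input $I$, the algorithm proceeds as follows.
\begin{enumerate}
\item Contract all adjacencies. If $g(I)<1/\delta$, solve the instance exactly and stop.
\item While a reduction exists, apply one and contract the new adjacencies. Let $m$ be the total number of moves applied, and let $I'$ be the final instance.
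\item If $I'$ is sorted, put $\ell=0$. Otherwise $I'$ is irreducible; sort it by Theorem~\ref{thm:scheme}, and let $\ell$ be the number of moves used.
\end{enumerate}
The exact solution in the first step concerns a bounded number of symbols, by~\eqref{eq:size}. The second step applies at most $g(I)$ reductions, and each search tries the polynomially many sequences of at most eight moves. The running time is therefore polynomial.

We compare the output with the quantity
\[
L(I):=\max\left\{g(I),\ \frac{\ell}{1+\delta}-m\right\}.
\]

\begin{proposition}[A stronger lower bound]\label{prop:lower}
If the algorithm passes its first step, then $L(I)\leq d(I)$ and
\[
m+\ell\leq(1+\delta)\left(\frac{89}{65}L(I)+\frac{48}{65}\right).
\]
\end{proposition}

\begin{proof}
Put $\ell'=\ell/(1+\delta)$. Theorem~\ref{thm:scheme} gives $\ell'\leq d(I')$. The $m$ moves can be undone, so $d(I')\leq d(I)+m$. Thus $\ell'-m\leq d(I)$, and $L(I)\leq d(I)$.

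The definition of $L(I)$ gives
\begin{equation}\label{eq:short}
m+\ell'\leq L(I)+2m.
\end{equation}
The definition of a reduction gives $g(I')\leq g(I)-3m/4$. By Theorem~\ref{thm:eh},
\begin{equation}\label{eq:long}
m+\ell'\leq m+\frac{11}8\left(g(I)-\frac{3m}4\right)+\frac34\leq\frac{11}8L(I)-\frac m{32}+\frac34.
\end{equation}
Multiply~\eqref{eq:short} by $1/65$ and~\eqref{eq:long} by $64/65$, and add. The terms in $m$ on the right cancel, leaving $m+\ell'\leq\frac{89}{65}L(I)+\frac{48}{65}$. Since $m+\ell\leq(1+\delta)(m+\ell')$, the result follows.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, SBT has a deterministic polynomial-time approximation algorithm with ratio $89/65+\varepsilon$.
\end{theorem}

\begin{proof}
If the algorithm stops in its first step, its output is optimal. Otherwise $d(I)\geq g(I)\geq1/\delta$, and Proposition~\ref{prop:lower} bounds the length of the output by $(1+\delta)(89/65+\delta)\,d(I)$. Choose $\delta$ so that this factor is at most $89/65+\varepsilon$.
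\end{proof}

\begin{corollary}
SBT has a deterministic polynomial-time $1.37$-approximation algorithm.
\end{corollary}

\begin{proof}
Take $\varepsilon=1/1300$ in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The ratio $11/8$ is not the limit of polynomial-time approximation for SBT. The instances on which short sequences cannot achieve the rate $4/3$ are nearly planar, and their distances can be approximated arbitrarily well. Transferring these distances back to the input gives a lower bound of the kind called for in~\cite{Barrier}.

The numerical gain is small, and the algorithm is not practical: it searches all sequences of up to eight moves and relies on the constant of Remark~\ref{rem:effective}. An explicit description of the irreducible instances might remove that constant. The analysis also allows every move of the first stage to increase the distance. A way of choosing reductions that avoids this loss could bring the ratio closer to $4/3$. Our results do not address the asymptotics of the transposition diameter, which remain open.

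\end{document}
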